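\documentclass[12pt, onecolumn, oneside, draftclsnofoot]{IEEEtran}
\usepackage{amsmath, amssymb, amsthm, stmaryrd, url}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CS}{C_{\mathrm{SQGT}}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{The Capacity of Semi-Quantitative Group Testing:\\
A Short Proof by Rotating Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the capacity theorem of Emad and
Milenkovic for semi-quantitative group testing (SQGT). The usual proofs for $d$
defectives study a separate statistic for every subset of the defectives, obtain
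$d$ constraints on the rate, and then show that all but one are redundant. We
describe a decoder for which the redundant constraints never arise. It splits the
likelihood ratio of each test into $d$ factors and deals them in rotation to the
members of a candidate set. Its analysis uses one law of large numbers and one
application of Markov's inequality. The proof covers all alphabet sizes,
thresholds and memoryless noise models, and the converse covers all nonadaptive
designs. Finally, we show that the same decoder remains asymptotically optimal
for $d=n^{o(1)}$ defectives among $n$ subjects, provided that the information per
test does not vanish.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In group testing, a few \emph{defectives} hidden in a large population are to be
found by examining pools of subjects. Models differ in what a test reports.
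Dorfman's test~\cite{D43} says whether the pool contains a defective, a
quantitative test counts the defectives, and a threshold test compares their
number with a fixed level. Motivated by genotyping, Emad and Milenkovic~\cite{EM}
introduced a common generalization, \emph{semi-quantitative group testing}
(SQGT). Each subject contributes an integer amount of material to each pool, and
the test reports a quantized, possibly noisy, reading of the total contributed by
the defectives. As in~\cite{EM}, we consider nonadaptive schemes, whose pools are
all chosen beforehand.

The paper~\cite{EM} contains a series of zero-error code constructions and one
theorem that determines the optimal number of tests, the capacity
theorem~\cite[Theorem~10]{EM}. We take the latter, whose proof fills three
appendices, as its main theorem. It states that the best rate at which $d$
defectives can be found with vanishing error probability is the supremum of
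$I/d$, where $I$ is the mutual information between $d$ independent and
identically distributed (i.i.d.) amounts and the test result. Formulas of this
kind go back to Malyutov~\cite{M78} and Malyutov and Mateev~\cite{MM80}; see
also~\cite{D04}.

\subsection{Challenges in Proving the Capacity Theorem, and Rotating Scores}

The difficulty is that a wrong set of $d$ subjects may contain some of the
defectives, and is then correlated with the test results. The proofs known to us
deal with this in two stages. They first show that wrong sets with $i$
non-defectives can be rejected at rates below $I_i/i$, for a conditional mutual
information $I_i$. They then show that the smallest of these $d$ numbers is
$I/d$.

In~\cite{EM}, the first stage is an error exponent calculation adapted from Atia
and Saligrama~\cite{AS12}, and the second is quoted from~\cite{MM80,D04}. The
simplest earlier arguments that we know use threshold decoding~\cite{S57}.
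Scarlett and Cevher~\cite{SC17} subject each candidate set to $2^d-1$ threshold
tests. For the closely related random access channel, Yavas, Kostina and
Effros~\cite{YKE21} use a single test, but their analysis still controls a
statistic for each subset of the true set and compares the resulting mutual
informations.

We attach a score to each \emph{member} of a candidate set, and nothing to its
subsets. The scores have two properties. In the true set, the logarithm of every
score grows at rate $I/d$. In any other set, the product of the scores of the
non-defectives has mean one, whatever the overlap. These two facts give
achievability at once, with no reference to $I_1,\dots,I_{d-1}$ and no second
stage.

Several ideas are borrowed. Rotating the order of a chain rule is the idea behind
time sharing between successive cancellation decoders~\cite[Ch.~4]{EK11}, and
averaging marginal contributions over orders is that of the Shapley
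value~\cite{S53}. Here the rotation occurs only inside the decoder, so no
ordering of the unknown defectives has to be built into the tests. That a product
of successive likelihood ratios has mean one is a classical martingale fact.
Separate decoding of items~\cite{MM80,SC18} also scores individual subjects, but
it uses only the first of our $d$ factors and in general falls short of capacity.
We have not found the rotating decoder in the literature. Our converse is Fano's
argument with the defectives drawn with replacement, as messages are in
Polyanskiy's random access model~\cite{P17}, and we claim no novelty for it.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:scores} defines the
scores and the decoder. Section~\ref{sec:capacity} proves the capacity theorem
and compares the proof with earlier ones, and Section~\ref{sec:conclusion}
contains closing comments. The Appendix concerns only the extension to
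growing~$d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semi-quantitative Group Testing: The Model}\label{sec:model}

We write $[k]=\{0,\dots,k-1\}$ and $\set{k}=\{1,\dots,k\}$. Logarithms are
natural; another base would rescale rates and capacity alike. The subvector of
$\x$ indexed by a set $\cB$ is $\x_{\cB}$. Table~\ref{table:syms} lists the main
symbols.

\begin{table}[t]\centering
\caption{Notation}\label{table:syms}
\begin{tabular}{|c|c|}\hline
Symbol & Meaning\\ \hline\hline
$n$, $m$, $d$ & Numbers of subjects, tests and defectives\\ \hline
$q$, $Q$ & Numbers of possible amounts and possible results\\ \hline
$\mathbf{C}\in[q]^{m\times n}$ & Test matrix\\ \hline
$\cD$, $\cS$ & True set of defectives, candidate set\\ \hline
$P$, $W$ & Distribution of an amount, test channel\\ \hline
\end{tabular}
\end{table}

Subject $u$ contributes the amount $\mathbf{C}(t,u)$ to test $t$. The set $\cD$
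is a uniformly random $d$-subset of $\set{n}$, independent of $\mathbf{C}$. Given
$\mathbf{C}$ and $\cD$, the results $Z_1,\dots,Z_m\in[Q]$ are independent, and a
test in which the defectives have amounts $\x=(x_1,\dots,x_d)$ returns $z$ with
probability $W(z|\x)$.

In SQGT with thresholds $\boldsymbol{\eta}=[\eta_0=0,\eta_1,\dots,\eta_Q]^T$, the
channel $W$ finds the index $l$ with $\eta_l\le x_1+\dots+x_d<\eta_{l+1}$ and
reports it, possibly with noise. We use only the fact that $W$ is
\emph{symmetric}, that is, unchanged when $x_1,\dots,x_d$ are permuted.

Let $\cW$ be any nonempty family of symmetric channels. It has one member if the
thresholds are fixed, and one for each $\boldsymbol{\eta}$ if they may be chosen.
A \emph{design} consists of a matrix $\mathbf{C}$, a channel $W\in\cW$, and a
decoder that maps the results to a $d$-set $\hat{\cD}$. Its rate is $(\log n)/m$
and its average error probability is $P_e=\Pr(\hat{\cD}\ne\cD)$.

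Given a distribution $P$ on $[q]$ and $W\in\cW$, let $X=(X_1,\dots,X_d)$ have
i.i.d.\ entries with law $P$, and let $Z$ have law $W(\cdot|X)$ given $X$. Put
$p(z|\x_{\cB})=\E\,W(z|\x_{\cB},X_{\cB^c})$ for $\cB\subseteq\set{d}$. This is the
probability of $z$ when the amounts in $\cB$ are fixed and the others are random.
For $|\cB|=i$, let
\begin{equation}\label{eq:Ii}
I_i=I(X_{\cB};X_{\cB^c},Z)=\E\log\frac{W(Z|X)}{p(Z|X_{\cB^c})},
\qquad I=I_d=I(X;Z).
\end{equation}
By symmetry, $I_i$ does not depend on the choice of $\cB$.

\begin{defin}[\textbf{Capacity}, {\cite[Definition~9]{EM}}]
$\displaystyle \CS=\sup_{P,\;W\in\cW}\ \min_{i\in\set{d}}\ I_i/i$.
\end{defin}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rotating Scores for SQGT}\label{sec:scores}

Fix $P$ and $W$, and reveal the amounts one at a time. Write
$p_j(z|\x)=p(z|x_1,\dots,x_j)$, so that $p_0$ is the law of $Z$ and $p_d=W$. The
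\emph{factor of place $j\in\set{d}$} is
\[
r_j(\x,z)=\frac{p_j(z|\x)}{p_{j-1}(z|\x)},
\]
with $r_j=1$ when the denominator is zero.

\begin{lemma}\label{lem:factors}
\begin{enumerate}
\item[(a)] $\sum_{j=1}^d\E\log r_j(X,Z)=I$.
\item[(b)] Fix any $z$, any $\cB\subseteq\set{d}$ and any $\x_{\cB^c}$. If the
entries of $\x_{\cB}$ are drawn independently from $P$, then
$\prod_{j\in\cB}r_j(\x,z)$ has mean one.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Almost surely every $p_j(Z|X)$ is positive, and then $r_1\cdots r_d$
telescopes to $W(Z|X)/p_0(Z)$.

(b) Averaging $p_j$ over $x_j$ gives $p_{j-1}$, so averaging $r_j$ over $x_j$
gives $1$. If $j$ is the largest element of $\cB$, no other factor of the product
involves $x_j$. Averaging over $x_j$ therefore deletes $r_j$ from the product.
Repeat until no factor is left.
\end{IEEEproof}

\begin{defin}[\textbf{Rotating decoder}]\label{def:decoder}
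List the members of a $d$-set $\cS$ in increasing order. For test $t$, rotate
this list cyclically by $t$ steps, and let $\x$ be the members' amounts in that
test, in the rotated order. The member in place $j$ receives the factor
$r_j(\x,Z_t)$. The \emph{score} $L_{\cS}(u)$ of $u\in\cS$ is the product of the
$m$ factors it receives. The set $\cS$ is \emph{accepted} if
\[
L_{\cS}(u)\ge mn\qquad\text{for every }u\in\cS .
\]
The decoder outputs an accepted set if there is one, and an arbitrary $d$-set
otherwise.
\end{defin}

As an example, let $d=q=2$, let $Z=X_1+X_2$, and let $P$ be uniform. For the true
pair, $r_1=1$ if $Z=1$ and $r_1=2$ otherwise, while $r_2=2$ always. The first
place thus earns half a bit per test on average, and the second earns one bit.
With a fixed order, the first defective would miss the threshold at any rate
above half a bit. With rotation, each defective earns $3/4$ of a bit, which is
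$I/d$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Capacity of SQGT}\label{sec:capacity}

\begin{theorem}[\textbf{Capacity theorem}, {\cite[Theorem~10]{EM}}]
\label{thm:capacity}
Fix $d$, $q$, $Q$ and $\cW$.
\begin{enumerate}
\item[(i)] For every $0<R<\CS$, there are designs with $m$ tests and
$n=\lceil e^{mR}\rceil$ subjects such that $P_e\to0$ as $m\to\infty$.
\item[(ii)] $\CS=\sup_{P,W}I/d$.
\item[(iii)] Every sequence of designs with $n\to\infty$ and $P_e\to0$ satisfies
$\limsup\,(\log n)/m\le\CS$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
(i) Taking $i=d$ in the definition of $\CS$, choose $P$ and $W$ with $R<I/d$.
Draw the entries of $\mathbf{C}$ independently from $P$, use the rotating
decoder, and fix $\cD$.

\emph{The true set is accepted.} For $\cS=\cD$, the $m$ pairs $(\x,Z_t)$ in
Definition~\ref{def:decoder} are independent copies of $(X,Z)$, because $W$ is
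symmetric. In a block of $d$ consecutive tests, a defective $u$ occupies each
place once. By Lemma~\ref{lem:factors}(a), $\log L_{\cD}(u)$ is therefore a sum
of $\lfloor m/d\rfloor$ i.i.d.\ bounded terms of mean $I$, plus a bounded
remainder. The law of large numbers gives
\[
\frac1m\log L_{\cD}(u)\ \longrightarrow\ \frac Id\ >\ R=\lim\frac1m\log(mn)
\]
in probability. Hence $\cD$ is accepted with probability $1-o(1)$.

\emph{No other set is accepted.} Let $|\cS\setminus\cD|=i\ge1$, and condition on
the columns of the defectives and on all results. The other entries of
$\mathbf{C}$ are still i.i.d.\ with law $P$. So
$\prod_{u\in\cS\setminus\cD}L_{\cS}(u)$ is a product of $m$ independent terms,
one for each test, and each has mean one by Lemma~\ref{lem:factors}(b). If $\cS$
is accepted, this product is at least $(mn)^i$, which by Markov's inequality has
probability at most $(mn)^{-i}$. There are at most $\binom di n^i$ such sets, so
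\begin{equation}\label{eq:false}
\Pr(\text{some }\cS\ne\cD\text{ is accepted})
\le\sum_{i=1}^d\binom di m^{-i}=\Big(1+\frac1m\Big)^d-1\ \longrightarrow\ 0.
\end{equation}
Thus the average of $P_e$ over $\mathbf{C}$ tends to zero, and for each $m$ some
matrix does at least as well as the average.

(ii) Fix $P$ and $W$, and let $|\cB|=i$. The function
\[
P(x_1)\cdots P(x_d)\;p(z|\x_{\cB^c})\prod_{j\in\cB}r_j(\x,z)
\]
is a probability distribution on pairs $(\x,z)$, as one sees by summing over
$\x_{\cB}$ first and using Lemma~\ref{lem:factors}(b). By~\eqref{eq:Ii}, the
relative entropy of the law of $(X,Z)$ with respect to it equals
$I_i-\sum_{j\in\cB}\E\log r_j(X,Z)$, so this number is nonnegative. Averaging
over all $\cB$ of size $i$ and using Lemma~\ref{lem:factors}(a) gives
$I_i\ge iI/d$. Hence $\min_i I_i/i=I/d$.

(iii) Fix a design. Draw $U=(U_1,\dots,U_d)$ uniformly from $\set{n}^d$, with
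repetitions allowed. Generate results $Z^m=(Z_1,\dots,Z_m)$ by giving $W$ the
input $X^{(t)}=(\mathbf{C}(t,U_1),\dots,\mathbf{C}(t,U_d))$ in test $t$. The
entries of $X^{(t)}$ are exactly i.i.d., with the empirical distribution of row
$t$. So $I(X^{(t)};Z_t)\le d\,\CS$ by (ii), and
\[
d\log n-H(U|Z^m)=H(Z^m)-H(Z^m|U)
\le\sum_{t=1}^m\big[H(Z_t)-H(Z_t|X^{(t)})\big]\le md\,\CS .
\]
The $U_j$ are distinct with probability at least $1-d^2/n$, and conditioned on
this event the experiment is the actual testing problem. Hence $U$ is one of the
$d!$ orderings of $\hat{\cD}$, except with probability at most $P_e+d^2/n$.
Conditioning on whether it is, as in Fano's inequality, gives
\[
H(U|Z^m)\le\log2+\log d!+(P_e+d^2/n)\,d\log n .
\]
Adding the two displays and dividing by $d$, we obtain
\begin{equation}\label{eq:converse}
\big(1-P_e-d^2/n\big)\log n\le m\,\CS+\log(2d).
\end{equation}
If $n\to\infty$ and $P_e\to0$, this reads $(1-o(1))\log n\le m\,\CS$.
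\end{IEEEproof}

\begin{remark}
The converse is worded in~\cite{EM} as $R<\CS$ asymptotically. This has to be
read as the non-strict inequality in (iii). Indeed, for $d=1$, $q=Q=2$ and
$Z=X_1$, the matrix containing all $2^m$ binary columns has $P_e=0$ and rate
exactly $\CS=\log2$.
\end{remark}

\begin{remark}
The converse argument in~\cite{EM} treats matrices with i.i.d.\ entries.
Inequality~\eqref{eq:converse} holds for every matrix. Since it is affine in
$P_e$, it also holds for every random ensemble of designs.
\end{remark}

\subsection{Comparison of different proofs}

Table~\ref{table:compare} lists what each argument needs in order to reach the
rate $I/d$. The papers~\cite{SC17,YKE21} prove other and finer results as well,
and the table refers only to this task. The inequality $I_i\ge iI/d$ appears in
our proof solely because $\CS$ is defined as a minimum over $i$. It follows from
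Lemma~\ref{lem:factors} and is not used for achievability.

\begin{table}[t]\centering
\caption{Ingredients used to achieve the rate $I/d$}\label{table:compare}
{\renewcommand{\arraystretch}{1.3}\footnotesize
\begin{tabular}{|l|c|c|c|c|}\hline
\textbf{Proof} & \cite{EM,AS12} & \cite{SC17} & \cite{YKE21} & This paper\\
\hline\hline
\textbf{Decoder} & Max.\ likelihood & Test per subset & One test
& Test per member\\ \hline
\textbf{Quantities analyzed} & $d$ error exponents & One per subset
& One per subset & One per member\\ \hline
\textbf{Mutual informations} & $I_1,\dots,I_d$ & $I_1,\dots,I_d$
& $I_1,\dots,I_d$ & $I$ only\\ \hline
\textbf{Comparison of the $I_i/i$} & Needed & Needed & Needed & Not needed\\
\hline
\end{tabular}}
\end{table}

For arbitrary binary matrices, a converse is proved
in~\cite[Theorem~2]{SC16} by approximating hypergeometric distributions by
binomial ones and bounding the resulting change in mutual
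information.\footnote{The shorter argument for~\cite[Theorem~1]{SC16} goes
through the unconstrained capacity of the channel from the sum to the result. In
SQGT this can exceed $d\,\CS$: for $Z=X_1+X_2$ with binary amounts, the two are
$\log3$ and $\frac32\log2$.} Sampling with replacement makes both steps
unnecessary.

Since only $d$ statistics of the true set have to be controlled, all with the
same mean, the method also tolerates a growing number of defectives. Results for
growing $d$ in particular models, or under regularity conditions, may be found
in~\cite{SC17,AAS17,HMR26}. The following extension is proved in the Appendix and
plays no part in the proof of Theorem~\ref{thm:capacity}.

\begin{theorem}[\textbf{Growing number of defectives}]\label{thm:growing}
Fix $Q$, and let $d$, $q$ and $\cW$ depend on $n$, with $\log d=o(\log n)$ and
$\liminf d\,\CS>0$. For every $\epsilon>0$, there are designs with
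$m\le(1+\epsilon)(\log n)/\CS$ and $P_e\to0$. Conversely, $P_e\to0$ requires
$m\ge(1-o(1))(\log n)/\CS$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:conclusion}

We proved the capacity theorem for SQGT by dividing the evidence from the tests
equally among the members of a candidate set. A telescoping product explains the
value $I/d$, and a single mean-one identity disposes of all wrong sets,
regardless of their overlap with the defectives. Like the earlier joint decoders,
the rotating decoder examines all $\binom nd$ candidate sets, so the gain lies in
the analysis and not in the running time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendices
\section{Proof of Theorem~\ref{thm:growing}}

The converse follows from~\eqref{eq:converse}, which holds for all values of the
parameters. For achievability, choose $P$ and $W$ with
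$I\ge d\,\CS/(1+\epsilon)$. For large $n$ we have $\gamma\le I\le\log Q$, where
$\gamma>0$ is a constant. Take $m=kd$ with
$k=\lceil(1+\epsilon)(\log n)/I\rceil$. Then
$m\le((1+\epsilon)^2+o(1))(\log n)/\CS$, which suffices because $\epsilon$ is
arbitrary.

Use the random matrix and decoder of Theorem~\ref{thm:capacity}(i). The bound
in~\eqref{eq:false} is at most $e^{1/k}-1$, which tends to zero. It remains to
show that $\cD$ is accepted, and for this we replace the law of large numbers by
a Chernoff bound.

Let $0<s<1$ and $c=(1-s)/(1+s)$. For $a,b\in[0,1]$,
\begin{equation}\label{eq:ab}
sa+(1-s)b-a^sb^{1-s}\ \ge\ c\,\big[b^{1+s}+sa^{1+s}-(1+s)a^sb\big].
\end{equation}
Indeed, the left side minus the right side is continuous and vanishes at $a=b$.
For $a>0$, its derivative in $a$ is $sa^{s-1}(g(a)-g(b))$, where
$g(y)=y^{1-s}-(1-s)y$ is nondecreasing on $[0,1]$. So it is smallest at $a=b$.

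For fixed $z$, put $a=p_{j-1}(z|X)$ and $b=p_j(z|X)$. Averaging over $X_j$ gives
$\E\,a^sb=\E\,a^{1+s}$. Also $\sum_z\E\,a^sb^{1-s}=\E\,r_j(X,Z)^{-s}$, since $Z$
has law $p_j$ given $X_1,\dots,X_j$. Take expectations in~\eqref{eq:ab} and sum
over $z$ and $j$. The right side telescopes, and
\[
\sum_{j=1}^d\big(1-\E\,r_j(X,Z)^{-s}\big)
\ \ge\ c\,\big[\E\,W(Z|X)^s-\E\,p_0(Z)^s\big]
\ \ge\ cs\Big(I-\frac{sQ}{2}\Big).
\]
The last step uses $1+y\le e^y\le1+y+y^2/2$ for $y\le0$, together with
$\sum_zp_0(z)\log^2p_0(z)\le Q$.

Fix $s$ so small that $(1+\epsilon)\,c\,(1-sQ/(2\gamma))\ge1+\epsilon/2$. A
defective $u$ occupies each place $k$ times, so
\[
\E\,L_{\cD}(u)^{-s}=\prod_{j=1}^d\big(\E\,r_j(X,Z)^{-s}\big)^k
\le\exp\!\big(-kcs(I-sQ/2)\big)\le n^{-s(1+\epsilon/2)} .
\]
By Markov's inequality and a union bound over $u\in\cD$, the true set is rejected
with probability at most $d\,m^sn^{-s\epsilon/2}$. This tends to zero because $d$
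and $m$ are $n^{o(1)}$.\hfill\IEEEQED

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
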